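\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Pois}{Pois}

\title[The cutoff profile on repeated cards]{An Elementary Proof of the Cutoff Profile for Random Transpositions on Repeated Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deck of $n=ml$ cards, with $l$ copies of each of $m$ types, is shuffled by random transpositions. Shen proved that, as $l\to\infty$, the total variation distance to stationarity has a Gaussian profile at times $\frac n2(\log n-\frac12\log l+c)$. We give a short, self-contained proof that treats all $m\ge2$ at once and assumes no representation theory.

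We split the density of the shuffled deck by degree. A dimension count bounds the norm of each piece, and this bound makes one Cauchy--Schwarz inequality asymptotically tight. Each piece of fixed degree is therefore close to a multiple of a Hermite polynomial in the normalized number of positions holding their original type. The only probabilistic estimate is a moment computation under the uniform measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Diaconis and Shahshahani \cite{DS} showed that random transpositions mix $n$ distinct cards abruptly at time $\frac12n\log n$, and Teyssier \cite{Tey} found the limit of the total variation distance inside the cutoff window. When the deck has repeated cards, the shuffle becomes the many-urn Bernoulli--Laplace model. Its cutoff is due to Scarabotti \cite{Sca} and its profile to Shen \cite{Shen,ShenK}. The aim of this paper is a short proof of the main theorem of \cite{Shen}.

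\begin{defi}
Let $n=ml$ with $m\ge2$. Let $\Omega$ be the set of words $x\in[m]^n$ in which every letter occurs $l$ times, and let $\pi$ be the uniform measure on $\Omega$. Write $x^{ij}$ for the word $x$ with coordinates $i$ and $j$ exchanged, and put $\tau_{ij}g(x):=g(x^{ij})$, so that $\tau_{ii}$ is the identity. The \emph{random transposition shuffle} has transition matrix
\[
P:=\frac1{n^2}\sum_{i,j=1}^n\tau_{ij}.
\]
Fix an initial word $y\in\Omega$ and set $d(t):=d_{TV}(P^t(y,\cdot),\pi)$.
\end{defi}

The map $\sigma\mapsto(\sigma(i)\bmod m)_{i\le n}$ identifies the coset space $(\Sym_l)^m\backslash\Sym_n$ with $\Omega$, and it identifies the chain of \cite{Shen} with $P$. We consider a fixed $c\in\R$ and integer times
\begin{equation}\label{eq:time}
t=\frac n2\Bigl(\log n-\frac12\log l+c+o(1)\Bigr),
\qquad\text{and we put}\qquad a:=e^{-c}\sqrt{1-\frac1m}.
\end{equation}

\begin{thm}[Shen \cite{Shen}]\label{thm:main}
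Let $l\to\infty$, let $m\ge2$ vary arbitrarily, and let $t$ satisfy \eqref{eq:time}. Then
\[
d(t)=2\Phi(a/2)-1+o(1),
\]
where $\Phi$ is the standard normal distribution function. In particular, $d(t)$ tends to $2\Phi(e^{-c}/2)-1$ if $m\to\infty$, and to $2\Phi\bigl(\sqrt{1-1/m}\;e^{-c}/2\bigr)-1$ if $m$ is fixed.
\end{thm}

Shen's proof follows Jain and Sawhney \cite{JS} in replacing the shuffle by an auxiliary measure. The replacement is justified by Fourier analysis and estimates for Kostka numbers. The auxiliary measure is then analyzed through exact counts and conditional central limit theorems, separately for fixed and for growing $m$. Goenka and Prodromidis \cite{GP} have since obtained Gaussian profiles for a wider class of continuous-time urn models, using coupling and the diffusion method of Olesker-Taylor and Schmid \cite{OS}. In their work the number of urns is fixed.

We approximate the density of the shuffle directly, as a function of one statistic.

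\begin{defi}
Let $W(x):=|\{i:x_i=y_i\}|$ be the number of \emph{matches} with the initial word, and put
\[
v:=l\Bigl(1-\frac1m\Bigr),\qquad Z:=\frac{W-l}{\sqrt v},\qquad f_t(x):=\frac{P^t(y,x)}{\pi(x)}.
\]
The \emph{Hermite polynomials} $h_r$ are defined by $e^{uz-u^2/2}=\sum_{r\ge0}u^rh_r(z)/r!$.
\end{defi}

\begin{thm}\label{thm:approx}
Under the assumptions of Theorem~\ref{thm:main}, every sufficiently large fixed $R$ satisfies
\[
\limsup\,\Bigl\|f_t-\sum_{r=0}^R\frac{a^r}{r!}\,h_r(Z)\Bigr\|_{L^2(\pi)}\le2^{-R}.
\]
\end{thm}

Thus $f_t$ behaves like $e^{aZ-a^2/2}$, the likelihood ratio of a Gaussian shift, and Theorem~\ref{thm:main} follows in a few lines. The idea behind Theorem~\ref{thm:approx} is that the two numbers
\[
Z(y)^2\qquad\text{and}\qquad D:=n(m-1)
\]
are equal. The functions of degree $r$ form a space of dimension at most about $D^r/r!$. By Cauchy--Schwarz, a function $g$ in this space has $g(y)^2/\|g\|^2$ at most about $D^r/r!$, and the extremal function is the projection of the point mass at $y$. The function $h_r(Z)$ attains this bound asymptotically, so it is nearly proportional to that projection. No eigenfunction needs to be computed, and no limit theorem is needed away from equilibrium.

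Several ingredients are borrowed. Discarding high frequencies and summing the others level by level is Teyssier's scheme \cite{Tey}, developed for reversible chains by Nestoridi and Olesker-Taylor \cite{NO}. In \cite{Tey} the levels are evaluated by the Murnaghan--Nakayama rule. Lacoin \cite{Lac} obtained a Gaussian profile for exclusion on the circle from an exponential tilt by a slow eigenfunction. Our notion of degree is the usual one on the multislice \cite{FOW}. The extremal property of reproducing kernels is classical \cite{Sze}, and Khare and Zhou \cite{KZ} used such kernels for chi-square distances in urn models. Lemma~\ref{lem:eig} is the eigenvalue formula of Frobenius used in \cite{DS,Sca}, and we prove it by a version of the Garnir relations \cite{Jam}. Lemma~\ref{lem:mom} is a case of Hoeffding's theorem \cite{Hoe}, and we prove it by Stein's exchangeable pair argument \cite{Ste}. The step that we have not seen in earlier work on profiles is Proposition~\ref{prop:kernel}, which identifies each level from a dimension count.

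The only external result we use is the method of moments: if all moments of a sequence of random variables converge to those of a normal or Poisson law, then the sequence converges to that law in distribution \cite[Section~30]{Bil}.

\subsection{What's next?}

Our argument gives no rate of convergence, and it does not recover the auxiliary estimate in \cite{Shen}, which places the shuffle within $n^{-1+o(1)}$ of the Jain--Sawhney measure on $\Omega$. A quantitative form of Proposition~\ref{prop:kernel} would be of interest. Decks with unequal multiplicities are another natural target, since the dimension count and the eigenvalue formula below hold for them unchanged.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. For functions on $\Omega$, the expectation $\E$, the inner product $\langle g,g'\rangle=\E[gg']$ and the norm $\|\cdot\|$ are taken under $\pi$. Limits are taken along an arbitrary sequence of parameters satisfying the stated assumptions. Implicit constants may depend on $c$ and on indices declared to be fixed, but never on $m$.

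The letter $G$ denotes a standard normal variable. The polynomial $h_r$ is monic of degree $r$, and comparing coefficients in $\E[e^{uG-u^2/2}e^{wG-w^2/2}]=e^{uw}$ gives
\begin{equation}\label{eq:hermite}
\E[h_r(G)h_k(G)]=r!\,\one\{r=k\}.
\end{equation}
Finally, set $q:=e^{-2t/n}$. The definitions give
\begin{equation}\label{eq:scales}
Z(y)=\frac{n-l}{\sqrt v}=\sqrt D,\qquad q=\frac{e^{-c+o(1)}}{\sqrt{nm}},\qquad q\sqrt D=a+o(1).
\end{equation}

\subsection{Outline of the paper}

Section~\ref{sec:approx} proves Theorem~\ref{thm:approx}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:fixed}, which is not needed for either theorem, shows that the same argument gives the known Poisson profile for fixed $l$.

\section{Approximating the density with Hermite polynomials}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}. We decompose $f_t$ by degree, discard the high degrees, and identify the low ones.

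\subsection{The decomposition by degree}

For $0\le r\le n$, let $V_r$ be the span of the functions on $\Omega$ that depend on at most $r$ coordinates. Put $V_{-1}:=\{0\}$ and $H_r:=V_r\cap V_{r-1}^\perp$, so that $\R^\Omega$ is the orthogonal sum of $H_0,\dots,H_n$. Permutations of the coordinates act as isometries, commute with $P$, and preserve each $H_r$. In particular, the symmetric operator $P$ preserves each $H_r$.

A \emph{monomial of degree $r$} is a function $\prod_{i\in S}\one\{x_i=u_i\}$ with $|S|=r$ and all $u_i\in\{2,\dots,m\}$. Since $\one\{x_i=1\}=1-\sum_{k\ge2}\one\{x_i=k\}$, the monomials of degree $r$ together with $V_{r-1}$ span $V_r$. Hence
\begin{equation}\label{eq:dim}
\dim H_r\le\binom nr(m-1)^r\le\frac{D^r}{r!}.
\end{equation}

Let $\delta:=|\Omega|\,\one_{\{y\}}$, so that $\langle\delta,g\rangle=g(y)$ for every $g$. Suppose that a subspace $U$ is preserved by all permutations of the coordinates, and let $\Pi$ be the matrix of the orthogonal projection onto $U$. The permutations act transitively on $\Omega$, so all diagonal entries of $\Pi$ are equal. Therefore
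\begin{equation}\label{eq:trace}
\|\Pi\delta\|^2=\langle\delta,\Pi\delta\rangle=|\Omega|\,\Pi(y,y)=\operatorname{tr}\Pi=\dim U.
\end{equation}
Let $K_r$ be the projection of $\delta$ onto $H_r$. Applying \eqref{eq:trace} to $H_r$ and to the eigenspaces of $P$ in $H_r$, we obtain
\begin{equation}\label{eq:decomp}
f_t=P^t\delta=\sum_{r=0}^nP^tK_r,\qquad
\|K_r\|^2=\dim H_r\le\frac{D^r}{r!},\qquad
\|P^tK_r\|^2=\sum_\beta\beta^{2t},
\end{equation}
where $\beta$ runs over the eigenvalues of $P$ on $H_r$, with multiplicity.

\subsection{Eigenvalue estimates for $P$}

\begin{lemma}\label{lem:eig}
Let $\beta$ be an eigenvalue of $P$ on $H_r$. There are integers $n-r=\lambda_1\ge\dots\ge\lambda_m\ge0$ with sum $n$ such that
\begin{equation}\label{eq:frob}
n^2\beta=\sum_{k=1}^m\lambda_k^2-2\sum_{k=1}^m(k-1)\lambda_k.
\end{equation}
Consequently, with $s:=r/n$,
\begin{equation}\label{eq:bounds}
-\frac2l\le\beta\le1-s,\qquad -2s^2\le\beta-(1-s)^2\le s^2.
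\end{equation}
\end{lemma}

\begin{proof}
Let $U\subset H_r$ be the eigenspace of $\beta$. It is preserved by permutations of the coordinates. Call a partition $(B_1,\dots,B_m)$ of $[n]$, with empty blocks allowed, \emph{admissible} if $|B_1|\ge n-r$ and some nonzero $g\in U$ is symmetric in the coordinates of each block.

Admissible partitions exist. Indeed, $U$ lies in $V_r$ and is orthogonal to $V_{r-1}$, so some monomial of degree $r$ has a nonzero projection onto $U$. This projection inherits the symmetries of the monomial, so we may take $B_1=[n]\setminus S$ and $B_k=\{i\in S:u_i=k\}$ for $k\ge2$.

Choose an admissible partition whose sequence of sizes $\lambda_k:=|B_k|$ is lexicographically largest, and choose a corresponding $g$. Sorting the blocks by size preserves admissibility, so $\lambda_1\ge\dots\ge\lambda_m$. Two words of $\Omega$ that agree outside $B_1$ differ by a permutation of $B_1$, so $g\in V_{n-\lambda_1}$. Since $g\perp V_{r-1}$, this forces $\lambda_1=n-r$.

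Now let $b<k$ and $j\in B_k$. The function
\[
g+\sum_{i\in B_b}\tau_{ij}g\ \in U
\]
is a positive multiple of the average of $g$ over all permutations of $B_b\cup\{j\}$. It is therefore symmetric in each block of the partition obtained by moving $j$ from $B_k$ to $B_b$. That partition has lexicographically larger sizes, so the function is zero. Summing over $j\in B_k$, and then using the symmetry of $g$ inside a block, we get
\[
\sum_{i\in B_b,\ j\in B_k}\tau_{ij}g=-\lambda_kg\quad(b<k),
\qquad\qquad
\sum_{i,j\in B_k}\tau_{ij}g=\lambda_k^2g.
\]
Adding over all ordered pairs of blocks gives \eqref{eq:frob}.

The first sum in \eqref{eq:frob} lies between $(n-r)^2$ and $\min\{n(n-r),\,(n-r)^2+r^2\}$. The second lies between $0$ and $\min\{mn,\,r^2\}$, because $\lambda_2+\dots+\lambda_m=r$ and $\lambda_k=0$ for $k>r+1$. This gives \eqref{eq:bounds}.
\end{proof}

\begin{lemma}\label{lem:tail}
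Under the assumptions of Theorem~\ref{thm:main}, there is a constant $R_0$ such that, for all large $l$, we have $\|P^tK_r\|\le2^{-r}$ whenever $R_0\le r\le n$.
\end{lemma}

\begin{proof}
Let $r\ge1$ and $s=r/n$. For $l\ge6$ we have $2/l\le e^{-1}$, so \eqref{eq:bounds} gives $|\beta|\le\min\{e^{-s},e^{-2s(1-s)}\}$ for every eigenvalue on $H_r$. Hence $\beta^{2t}\le\min\{q,q^{2-2s}\}^r$. By \eqref{eq:dim}, \eqref{eq:decomp} and $r!\ge(r/e)^r$,
\[
\|P^tK_r\|^{2/r}\le\frac{e\,nm}{r}\,\min\{q,q^{2-2s}\}.
\]
By \eqref{eq:scales}, $q\le C/\sqrt{nm}$ for a constant $C\ge1$. If $s\ge1/4$, the right side is at most
\[
4em\,q\le\frac{4eC}{\sqrt l}.
\]
If $s<1/4$, then using $m\le n$ and $s^{-2s}\le e$, it is at most
\[
\frac{eC^2}{r}\,n^{2s}=\frac{eC^2}{r}\,r^{2s}s^{-2s}\le\frac{e^2C^2}{\sqrt r}.
\]
Both bounds are below $1/4$ once $l$ and $r$ are large.
\end{proof}

\subsection{Moment estimates for $Z$}

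\begin{lemma}\label{lem:mom}
If $l\to\infty$, then $\E Z^k\to\E G^k$ for every fixed $k$.
\end{lemma}

\begin{proof}
Note that $v\ge l/2\to\infty$. Put $A_{ij}(x):=\one\{x_j=y_i\}$. Every row and column of $A$ sums to $l$, and $W=\sum_iA_{ii}$. Thus $\sqrt v\,Z=\frac1n\sum_{i,j}(A_{ii}-A_{ij})$. Since $A_{ij}=\tau_{ij}A_{ii}$ and $\tau_{ij}$ is self-adjoint, we have $\E Z=0$ and, for $k\ge1$,
\begin{equation}\label{eq:stein}
\sqrt v\;\E Z^{k+1}=\frac1n\sum_{i,j}\E\bigl[A_{ii}\,(Z^k-\tau_{ij}Z^k)\bigr].
\end{equation}
The increment $\Delta_{ij}:=W-\tau_{ij}W=A_{ii}+A_{jj}-A_{ij}-A_{ji}$ satisfies $|\Delta_{ij}|\le2$, so
\[
Z^k-\tau_{ij}Z^k=\frac{k\,Z^{k-1}\Delta_{ij}}{\sqrt v}+O\Bigl(\frac{(1+|Z|)^{k-2}}{v}\Bigr).
\]
Summing first over $j$ and substituting $W=l+\sqrt v\,Z$, we find
\[
\frac1n\sum_{i,j}A_{ii}\Delta_{ij}=W\Bigl(1+\frac Wn-\frac2m\Bigr)=v+\sqrt v\,Z+\frac vnZ^2,
\qquad
\frac1n\sum_{i,j}A_{ii}=W=O\bigl(v(1+|Z|)\bigr).
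\]
So \eqref{eq:stein} becomes
\[
\Bigl(1-\frac kn\Bigr)\E Z^{k+1}=k\,\E Z^{k-1}+\frac k{\sqrt v}\,\E Z^k+O\Bigl(\frac{\E(1+|Z|)^{k-1}}{\sqrt v}\Bigr).
\]
Suppose the moments of order at most $k$ converge to those of $G$. One of $k-1$ and $k$ is even, so $\E(1+|Z|)^{k-1}$ is bounded. The last two terms then tend to zero, and $\E Z^{k+1}\to k\,\E G^{k-1}=\E G^{k+1}$. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

The next proposition is the main step.

\begin{prop}\label{prop:kernel}
If $l\to\infty$, then $\bigl\|D^{-r/2}K_r-h_r(Z)/r!\bigr\|\to0$ for every fixed $r$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mom} and \eqref{eq:hermite}, $\|h_r(Z)\|^2\to r!$. Since $Z\in V_1$, we have $h_r(Z)\in V_r$. Evaluating this function at $y$ gives
\[
h_r(\sqrt D)=\langle\delta,h_r(Z)\rangle=\sum_{k=0}^r\langle K_k,h_r(Z)\rangle.
\]
The terms with $k<r$ are $O(D^{k/2})$ by \eqref{eq:decomp} and Cauchy--Schwarz. As $h_r$ is monic and $D\to\infty$, it follows that $\langle D^{-r/2}K_r,h_r(Z)\rangle\to1$. Expanding the square and using $\|K_r\|^2\le D^r/r!$,
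\[
\Bigl\|D^{-r/2}K_r-\frac{h_r(Z)}{r!}\Bigr\|^2\le\frac1{r!}-\frac2{r!}+\frac1{r!}+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $r$. By \eqref{eq:bounds}, the eigenvalues of $P$ on $H_r$ are $1-2r/n+O(n^{-2})$. Since $t=o(n^2)$, those of $P^t$ are $q^r(1+o(1))=(a^r+o(1))D^{-r/2}$, by \eqref{eq:scales}. As $\|K_r\|\le D^{r/2}$, we get $\|P^tK_r-a^rD^{-r/2}K_r\|\to0$. Proposition~\ref{prop:kernel} now gives
\[
\Bigl\|P^tK_r-\frac{a^r}{r!}\,h_r(Z)\Bigr\|\to0.
\]
Fix $R\ge R_0$ and sum this over $r\le R$. By Lemma~\ref{lem:tail}, the remaining terms of $f_t=\sum_rP^tK_r$ have total norm at most $\sum_{r>R}2^{-r}=2^{-R}$.
\end{proof}

\section{From Hermite polynomials to total variation distance}\label{sec:tv}

\subsection{Proof for $l\to\infty$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a$ is bounded, it suffices to treat subsequences along which $a$ converges, say to $\alpha>0$. Put $p_R(z):=\sum_{r\le R}\alpha^rh_r(z)/r!$. We have $2d(t)=\E|f_t-1|$, so Theorem~\ref{thm:approx} gives, for large fixed $R$,
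\[
\limsup\,\bigl|\,2d(t)-\E|p_R(Z)-1|\,\bigr|\le2^{-R}.
\]
By Lemma~\ref{lem:mom} and the method of moments, $Z$ converges to $G$ in distribution, and $p_R(Z)$ is bounded in $L^2$. Hence $\E|p_R(Z)-1|\to\E|p_R(G)-1|$. By \eqref{eq:hermite}, $p_R(G)\to e^{\alpha G-\alpha^2/2}$ in $L^2$ as $R\to\infty$. Therefore
\[
d(t)\to\frac12\,\E\bigl|e^{\alpha G-\alpha^2/2}-1\bigr|
=d_{TV}\bigl(\mathcal N(\alpha,1),\mathcal N(0,1)\bigr)=2\Phi(\alpha/2)-1.\qedhere
\]
\end{proof}

\subsection{The case of fixed $l$}\label{sec:fixed}

The rest of the parameter range is covered by the same method. The following result is due to Teyssier \cite{Tey} for $l=1$ and to Shen \cite{ShenK,Shen} for $l\ge2$.

\begin{prop}
Let $l\ge1$ be fixed, let $m\to\infty$, and let $t$ satisfy \eqref{eq:time}. Then
\[
d(t)\to d_{TV}\bigl(\Pois(l+e^{-c}\sqrt l),\Pois(l)\bigr).
\]
\end{prop}

\begin{proof}
The assumption $l\to\infty$ entered only through Lemmas~\ref{lem:tail} and~\ref{lem:mom}, so we supply substitutes for these.

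\emph{Moments.} Any $k$ given positions are all matches with probability at most $l^k/(n(n-1)\cdots(n-k+1))$. Equality holds when they carry distinct letters in $y$, which is the case for a fraction $1-o(1)$ of the $k$-tuples. So the $k$th factorial moment of $W$ tends to $l^k$. The moments of $Z$ thus converge to those of $G':=(N-l)/\sqrt l$, where $N\sim\Pois(l)$. Replace $G$ by $G'$, and replace $h_r$ by the Charlier polynomials $h'_r$ defined by
\[
F(u):=e^{-u\sqrt l}\bigl(1+u/\sqrt l\bigr)^N=\sum_{r\ge0}\frac{u^r}{r!}\,h'_r(G').
\]
Each $h'_r$ is monic of degree $r$, and $\E[F(u)F(w)]=e^{uw}$, so \eqref{eq:hermite} still holds.

\emph{High degrees.} Consider first the positive eigenvalues on $H_r$. For $s<1/4$ the estimate in Lemma~\ref{lem:tail} applies to them unchanged. For $s\ge1/4$ we have $\beta\le1-s\le e^{-9s/8}$, which replaces $4emq$ by $4emq^{9/8}=o(1)$. So the positive eigenvalues contribute at most $4^{-r}$ to $\|P^tK_r\|^2$ for $r\ge R_0$, and their total contribution over all $r$ is bounded.

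It remains to show that $\sum_{\beta<0}\beta^{2t}\to0$, the sum being over the spectrum of $P$. Eigenfunctions on $\Omega$ lift to $\Sym_n$, so we may assume $l=1$, after replacing $c$ by $c-\frac12\log l$. On $\Sym_n$, multiplication by the sign exchanges the eigenspaces of $\beta$ and $2/n-\beta$. Hence
\[
\sum_{\beta<0}\beta^{2t}=\sum_{\beta>2/n}\Bigl(\beta-\frac2n\Bigr)^{2t}\le\Bigl(1-\frac2n\Bigr)^{2t}\sum_{\beta>0}\beta^{2t}\to0.
\]

The proofs of Proposition~\ref{prop:kernel} and of Theorems~\ref{thm:approx} and~\ref{thm:main} now give $d(t)\to\frac12\E|F(e^{-c})-1|$. This is the claimed limit, because $F(u)$ is the likelihood ratio of $\Pois(l+u\sqrt l)$ to $\Pois(l)$.
\end{proof}

\end{document}
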